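\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath}

\def \dif {\mathrm{d}}
\def \Sb {\mathsf{S}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Non-Gaussian Statistics of the Super-Rough Phase of the Random Field XY Model to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, to all orders in $\tau=1-T/T_c$, the generating functional of the disorder and thermally averaged correlations of the phase $\theta$ in the glass phase of the two-dimensional vortex-free random field XY model. It is a Gaussian times a conformally invariant functional determinant, which we evaluate in closed form for the phase difference at distance $r$. The variance is $A\ln^2 r$, with $A=\frac12(1-K^2)^2$ and $K=T/T_c$. All higher even cumulants grow as $\ln r$, with universal amplitudes that are explicit polynomials in $K^2$. The correlation function of $e^{iq\theta}$, previously known to lowest order in $\tau$ and for $q\le1$, is obtained for every $q$. Its $\ln^2 r$ amplitude does not jump at the Bragg value $q=1$, where a multiplicative logarithm appears instead. Just above $q=1$ it oscillates periodically in $\ln r$.
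\end{abstract}
\maketitle

A periodic medium pinned by impurities, such as a vortex lattice or a charge density wave, is usually characterized by the variance of its displacements~\cite{GL95,Wiese22}. Scattering experiments measure something else, the average of an exponential of the displacement, which involves the whole probability distribution. This distribution is not Gaussian. Its non-Gaussian part has been calculated at leading order in a small parameter, either near four dimensions~\cite{FLW14} or near the glass transition in two dimensions~\cite{LRW13}.

In two dimensions the standard description is the Cardy-Ostlund (CO) model~\cite{CO82}, an XY model in a random field with vortices excluded. It applies to planar arrays of flux lines~\cite{HF94}, to crystal surfaces on a disordered substrate~\cite{TD90} and to dimers with random weights~\cite{ZLH99,Perret12}, of which an integrable version was recently found~\cite{DVP25}. Its Hamiltonian is
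\begin{align}\label{H}
H=\int\dif^2x\Big[\frac{\kappa}{2}(\nabla\theta)^2-\mathbf f\cdot\nabla\theta-\frac1a\big(\xi e^{i\theta}+\mathrm{c.c.}\big)\Big],
\end{align}
where $\theta$ is real and $a$ is a cutoff. The quenched fields $\xi$ (complex) and $f^i$ (real) are Gaussian white noises of variances $T^2g/2\pi$ and $T^2\sigma/2\pi$. We write
\begin{align}
K=T/T_c=1-\tau,\qquad T_c=4\pi\kappa .
\end{align}
For $\tau>0$ the renormalization group (RG) drives $g$ to a nonzero fixed point, while $\sigma$ grows without bound.

Let $\Theta=\theta(\mathbf r)-\theta(0)$. Here $\theta$ is averaged over a circle of radius $b$, with $a\ll b\ll r$ and $b$ large enough for the fixed point to have been reached. The quantities of interest are
\begin{align}
B(r)=\overline{\langle\Theta^2\rangle},\qquad C(q,r)=\overline{\langle e^{iq\Theta}\rangle},
\end{align}
where brackets and overline denote thermal and disorder averages. The glass is super-rough~\cite{TD90}: $B(r)=A\ln^2(r/a)+\mathcal O(\ln r)$, with a universal amplitude $A$.

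The one-loop value of $A$~\cite{CL97} was extended to two loops by Perret {\it et al.}~\cite{Perret12,RLW12}, who found $A=2\tau^2-2\tau^3+\mathcal O(\tau^4)$ and confirmed it by dimer simulations. This excluded the form $2\tau^2(1-\tau)^2$, deduced in Ref.~\cite{LS07} from the work of Guruswamy, LeClair and Ludwig~\cite{GLL00} on disordered Dirac fermions. Less is known about $C(q,r)$. Le Doussal, Ristivojevic and Wiese~\cite{LRW13} calculated it at order $\tau^2$. For $q<1$ they found $C\sim r^{-\tilde\eta(q)}e^{-q^2B/2}$, with
\begin{align}\label{etaLRW}
\tilde\eta(q)=-\tau^2q^2\big[2\gamma_E+\Psi(q)+\Psi(-q)\big]+\mathcal O(\tau^3),
\end{align}
where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. This expression diverges at the Bragg value $q=1$. There they found that the coefficient of $-\frac12\ln^2r$ in $\ln C$ jumps from $2\tau^2$ to $6\tau^2$. They left the range $q>1$ open.

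In this Letter, we obtain the whole distribution of $\Theta$, and the generating functional of $\theta$, to all orders in $\tau$. The amplitude of the variance is
\begin{align}\label{A}
A=\tfrac12(1-K^2)^2=2\tau^2(1-\tau/2)^2 ,
\end{align}
a form suggested in Ref.~\cite{Perret12} as one possible resummation of the two-loop series. Our main result is the non-Gaussian part. For any $q>0$ and $L=\ln(r/b)\to\infty$,
\begin{align}
&C(q,r)\simeq c(q)\,\Phi(q,L)\,(b/r)^{\tilde\eta(q)}\,e^{-q^2B(r)/2},\label{C}\\
&\tilde\eta(q)=2\,\mathrm{Re}\sum_{m\ge1}\Big[2m-\frac{Aq^2}{2m}-\epsilon_m(q)-\epsilon_m(-q)\Big],\label{eta}\\
&\epsilon_m(q)=\sqrt{(m+q)(m+K^2q)},\label{eps}
\end{align}
with $\mathrm{Re}\,\epsilon_m\ge0$ and a constant $c(q)\neq0$. The factor $\Phi$, given below for all $q$, equals $1$ for $q<1$. At the Bragg value it is
\begin{align}\label{Phi1}
\Phi(1,L)=1+(1-K^2)L ,
\end{align}
and just above $q=1$ it oscillates in $L$. The cumulants of order $2s\ge4$ grow as $\mathcal A_{2s}\ln r$, with
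\begin{align}\label{cum}
\mathcal A_{2s}={}&(-1)^{s+1}\frac{4\,(2s)!\,\zeta(2s-1)}{4s-1}\notag\\
&\times K^{2s}\big[P_{2s}(\gamma)-P_{2s-2}(\gamma)\big],
\end{align}
where $P_s$ is the Legendre polynomial and $\gamma=(1+K^2)/2K$. In particular
\begin{align}\label{A4}
\mathcal A_4=-\tfrac34\,\zeta(3)\,(1-K^2)^2(5+6K^2+5K^4).
\end{align}

These results belong to renormalized perturbation theory, as do those of Refs.~\cite{Perret12,RLW12,LRW13}, and use the same inputs: replicas and the renormalizability of (\ref{H}) near $T_c$. The series in $\tau$ is summed completely, but effects that it cannot detect are not addressed. The fermionic model, and the observation that one of its fields is a Lagrange multiplier, come from Ref.~\cite{GLL00}. That this model lies on the CO fixed line was argued in Ref.~\cite{LS07}. We solve it with an explicit cutoff and an arbitrary source, check that it is at the fixed point, and then evaluate the solution for two opposite charges.

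We first fix the meaning of $K$. Let $Z[j]$ be the partition function of (\ref{H}) with the extra weight $e^{i\int j\theta}$, where $\int j=0$, and let $\varphi(\mathbf x)=\int\dif^2y\,j(\mathbf y)\ln|\mathbf x-\mathbf y|^2$. The shift $\theta\to\theta-iK\varphi$ removes the source and multiplies $e^{\pm i\theta}$ by $e^{\pm K\varphi}$. By the statistical tilt symmetry~\cite{Schulz88,HF94}, only the difference of two such shifts matters after the disorder average. For two sources $j$ and $j'$ this gives
\begin{align}\label{STS}
\overline{Z[j]/Z[j']}=e^{\frac K2\int(j\varphi-j'\varphi')}\,\mathcal D[Y],\quad Y=K(\varphi-\varphi'),
\end{align}
with some functional $\mathcal D$. The generating functional is the case $j'=0$. Keeping $j'$ allows us to read off the temperature in any regularization.

At $T=T_c$ the pure model is equivalent to a Dirac fermion. Set $z=x_1+ix_2$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The left mover has the propagator $\langle\psi(z)\psi^\dagger(w)\rangle=1/(z-w)$, and the right mover $\bar\psi$ has the complex conjugate one. One has $i\partial\theta=\psi^\dagger\psi$, $-i\bar\partial\theta=\bar\psi^\dagger\bar\psi$ and $e^{i\theta}\propto\psi^\dagger\bar\psi$, so that $\xi$ is a random mass. In a replica calculation of (\ref{STS}), one replica carries $j$ and $n-1$ carry $j'$. Each closed loop of the latter gives a factor $n-1\to-1$, so they can be replaced by one boson $\beta$ with the same propagator. Define the currents
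\begin{align}
J=\psi^\dagger\psi,\ \ J'=\beta^\dagger\beta,\ \ G^+=\psi^\dagger\beta,\ \ G^-=\beta^\dagger\psi,
\end{align}
and likewise for right movers. The average over a mass of variance $\lambda/\pi$ produces the weight $e^I$, with
\begin{align}\label{I}
I=\frac1\pi\int\big[J'\hat\lambda\bar J'-J\hat\lambda\bar J+G^+\hat\lambda\bar G^-+\bar G^+\hat\lambda G^-\big].
\end{align}
As a cutoff we have replaced $\lambda$ by the operator $\hat\lambda=\lambda e^{a^2\nabla^2}$, which puts left and right currents at slightly different points. We take $0<\lambda<1$. The field $\mathbf f$ only adds a Gaussian contribution to $\theta$ and is left out for now.

An integration by parts gives $i\int j\theta=\frac1\pi\int(uJ+\bar u\bar J)$, with
\begin{align}
u=-\tfrac12\bar\partial\varphi,\qquad \bar u=\tfrac12\partial\varphi .
\end{align}
The source is thus a gauge field. Gauge invariance expresses the current conservation that makes $\theta$ single valued. It requires the Schwinger term $\frac1\pi\int u\bar u$ and the replacements $J\to J+\bar u$, $\bar J\to\bar J+u$ in (\ref{I}). For the boson, these additions have the opposite sign. With $N=1-\hat\lambda$, the sources therefore add to $I$ the term
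\begin{align}\label{Ij}
I_j=\frac1\pi\int\big[&uNJ+\bar uN\bar J+uN\bar u\notag\\
&+u'NJ'+\bar u'N\bar J'-u'N\bar u'\big].
\end{align}

In the expansion of $e^{I+I_j}$, left and right movers are averaged independently. These averages involve the Beurling transform $\Sb=\partial\bar\partial^{-1}$. It is a unitary operator, with kernel $-1/[\pi(z-w)^2]$ and Fourier symbol $\bar k/k$, where $k=k_1+ik_2$. For arbitrary fields $U,U'$ let $U_\pm=U\pm U'$ and $\chi=\bar\partial^{-1}U_-$. Then
\begin{align}\label{chiral}
&\Big\langle e^{\frac1\pi\int(UJ+U'J')}\prod_{i=1}^sG^+(z_i)G^-(w_i)\Big\rangle\notag\\
&\qquad=e^{-\frac1{2\pi}\int U_+\Sb U_-}\,\det_{i,l}\frac{e^{-\chi(z_i)+\chi(w_l)}}{(z_i-w_l)^2}.
\end{align}
Indeed, $J$ and $J'$ are Gaussian, with correlations $\pm1/(z-w)^2$, which gives the prefactor. The field $U$ multiplies $\psi$ by $e^{\bar\partial^{-1}U}$ and $\psi^\dagger$ by the inverse factor, and $U'$ does the same for $\beta$. Hence $G^\pm$ is multiplied by $e^{\mp\chi}$. Wick's theorem then gives a Cauchy determinant for the fermions and a Cauchy permanent for the bosons. These combine through Borchardt's identity~\cite{Borchardt},
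\begin{align}
\det\frac1{z_i-w_l}\ \mathrm{per}\frac1{z_i-w_l}=\det\frac1{(z_i-w_l)^2}.
\end{align}
No contact term is missing from (\ref{chiral}). A connected correlation of three or more currents is a sum of single loops of propagators $1/(z-w)$, and is locally integrable. For two currents, rotation invariance imposes the principal value. Right movers obey (\ref{chiral}) with $\Sb^\dagger$ in place of $\Sb$, conjugate coordinates, and $\bar\chi=\partial^{-1}\bar U_-$.

We now decouple the terms $J\bar J$ and $J'\bar J'$ of (\ref{I}) by Gaussian auxiliary fields, as is customary for Thirring models~\cite{Kutasov89}. Let $U,U',\bar U,\bar U'$ be the total fields, auxiliary plus external, that multiply $J,J',\bar J,\bar J'$, and let $u_\pm=u\pm u'$. Using (\ref{chiral}), the part of the weight that does not come from the $G$'s is $e^\Sigma$, with
\begin{align}\label{Sigma}
2\pi\Sigma=\int\big[&-U_+\Sb U_--\bar U_+\Sb^\dagger\bar U_-\notag\\
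&+(U_+-Nu_+)\hat\lambda^{-1}(\bar U_--N\bar u_-)\notag\\
&+(\bar U_+-N\bar u_+)\hat\lambda^{-1}(U_--Nu_-)\notag\\
&+u_+N\bar u_-+\bar u_+Nu_-\big].
\end{align}
The fields $U_+$ and $\bar U_+$ appear linearly here and are absent from the determinant in (\ref{chiral}). Integrating over them imposes
\begin{align}
\bar U_-=N\bar u_-+\hat\lambda\Sb U_-,\quad U_-=Nu_-+\hat\lambda\Sb^\dagger\bar U_-,
\end{align}
with the Jacobian $1/\det(1-\hat\lambda^2)$. On the sources, which vary slowly on the scale $a$, $\hat\lambda$ acts as the number $\lambda$. Since $\Sb u_-=-\bar u_-$, the solution is $U_-=Ku_-$ and $\bar U_-=K\bar u_-$, where
\begin{align}\label{Klambda}
K=\frac{1-\lambda}{1+\lambda}.
\end{align}
Thus $\bar\chi=-\chi=Y/2$ with $Y=K(\varphi-\varphi')$. Using $N(1+K)=2K$, what remains of (\ref{Sigma}) is
\begin{align}
\Sigma=\frac{2K}\pi\int(u\bar u-u'\bar u')=\frac K2\int(j\varphi-j'\varphi').
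\end{align}
We have recovered the structure (\ref{STS}), with the same constant $K$ in the prefactor and in $Y$. This identifies (\ref{Klambda}) with $T/T_c$.

According to (\ref{chiral}), the $G$'s are now Gaussian Grassmann fields. Their propagators are $-\pi\Sb_Y$ for left movers and $-\pi\Sb_Y^\dagger$ for right movers, where $\Sb_Y=e^{Y/2}\Sb e^{-Y/2}$. The last two terms of (\ref{I}) are bilinear in these fields, so that
\begin{align}\label{D}
\mathcal D[Y]=\frac{\det\big(1-\hat\lambda\Sb_Y^\dagger\hat\lambda\Sb_Y\big)}{\det(1-\hat\lambda^2)} .
\end{align}
This sums the expansion in $\lambda$. The denominator is the Jacobian found above, and it gives $\mathcal D[0]=1$ as required.

Next we remove the cutoff. The term of order $Y^s$ in $\ln\mathcal D$ is a one-loop integral over a momentum $p$, with external momenta of size at most $k$. The field $Y$ enters only through nested commutators with $\Sb$. Each commutator takes a finite difference of the symbol $\bar p/p$, and costs a factor $k/p$ at large $p$. The integrand is therefore bounded by a constant times $\min[1,(k/p)^s]$, uniformly in $a$. For $s\ge3$ this is integrable, and dominated convergence allows us to set $a=0$. The ratio of the operators in (\ref{D}) becomes $1-\mu M$, with
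\begin{align}\label{M}
M=\Sb_Y^\dagger\Sb_Y-1,\qquad\mu=\frac{\lambda^2}{1-\lambda^2}=\frac{(1-K)^2}{4K}.
\end{align}

The term $s=1$ vanishes. The term $s=2$ diverges logarithmically, and the logarithm comes from the range $k\ll p\ll1/a$, where (\ref{M}) applies. With $\Delta=\Sb^\dagger Y\Sb-Y$ one has $M=\Delta+\Delta^2/2+\mathcal O(Y^3)$, so this term is $-\frac12\mu(1+\mu)\Tr\Delta^2$. Writing $\int_k=\int\dif^2k/(2\pi)^2$,
\begin{align}
\Tr\Delta^2&=\int_k|Y_k|^2\int_p\Big|\frac{\bar p+\bar k}{p+k}-\frac{\bar p}{p}\Big|^2\notag\\
&=\frac1\pi\int_k|Y_k|^2\,|k|^2\ln\frac1{|k|a_0}.
\end{align}
The nonuniversal length $a_0$ absorbs the shape of the cutoff and the contribution of $\mathbf f$. Now set $j'=0$. Then $Y_k=-4\pi Kj_k/|k|^2$, and $\mu(1+\mu)=(1-K^2)^2/16K^2$. We obtain the generating functional
\begin{align}\label{main}
\ln\overline{\langle e^{i\int j\theta}\rangle}={}&-\frac12\int_k\frac{|j_k|^2}{|k|^2}\Big[4\pi K+2\pi A\ln\frac1{|k|a_0}\Big]\notag\\
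&+\Tr'\ln(1-\mu M),
\end{align}
where $A$ is given by (\ref{A}) and the prime removes the terms up to order $Y^2$. The source conjugate to $\Theta$ has $|j_k|^2\simeq2-2\cos\mathbf k\cdot\mathbf r$ for $|k|\ll1/b$. The first line then gives $B(r)=A\ln^2(r/a)+\mathcal O(\ln r)$.

It remains to check that (\ref{main}) describes the glass phase of (\ref{H}). Bosonize the $n$ replicas and expand the point splitting in powers of $a$. The interaction turns into the marginal operators $(\nabla\theta_\alpha)^2$ and $\cos(\theta_\alpha-\theta_{\alpha'})$, with coefficients of order $\lambda$, plus irrelevant operators. Their sum is invariant under rotations, replica permutations, $\theta_\alpha\to\theta_\alpha+2\pi$ and a common shift of all $\theta_\alpha$. By renormalizability, the theory at large scales is therefore, order by order in $\lambda$, the CO model with some renormalized couplings $g_R$ and $\sigma_R$. Its temperature is given by (\ref{Klambda}), that is $\tau=2\lambda/(1+\lambda)$.

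In the CO model the fourth cumulant of $\theta$ does not involve $\sigma_R$. It starts at order $g_R^2$ and depends on the overall scale $e^\ell$ only through $g_R(\ell)$. By (\ref{main}) it is nonzero at order $\lambda^2$ and scale invariant at every order. Hence $g_R\ne0$ and~\cite{RLW12,LRW13}
\begin{align}
\frac{\dif g_R}{\dif\ell}=2\tau g_R-2g_R^2+\dots=0 .
\end{align}
The only nonzero power series solving this equation is the glass fixed point $g_R^*=\tau+\mathcal O(\tau^2)$. This establishes (\ref{main}) to all orders in $\tau$.

We now evaluate the determinant for $C(q,r)$. The operator $\Sb$ maps $\bar\partial f$ to $\partial f$, so it acts on one-forms, whose $L^2$ norm is conformally invariant. A conformal change of coordinates thus acts on $M$ by a unitary conjugation. It leaves the convergent traces in $\Tr'$ unchanged. We use this to pass to the cylinder $t+i\vartheta=\ln[(z-r)/z]$. The two circles defining $\Theta$ are taken to be $t=\mp L$, with the measure $\dif\vartheta/2\pi$; their radius is $b$ when $b\ll r$. Then $Y$ depends only on $t$. Its derivative is $\dot Y=2Kq$ for $|t|<L$ and vanishes elsewhere.

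As in the calculation of Ref.~\cite{FLW14} near four dimensions, we separate angular modes. On $e^{im\vartheta}$ one has $\Sb=(\partial_t+m)(\partial_t-m)^{-1}$, so the mode $m=0$ does not contribute. For $m\ne0$, conjugation by $e^{Y/2}$ brings $M$ to the form
\begin{align}
e^{-Y}\Sb^\dagger e^Y\Sb-1=2m\,(\partial_t+\dot Y+m)^{-1}\,\dot Y\,(\partial_t-m)^{-1},
\end{align}
which is trace class. The determinant of $1-\mu M$ in this sector is
\begin{align}\label{dm}
d_m(q)=\frac{\det[(\partial_t+\dot Y+m)(\partial_t-m)-2\mu m\dot Y]}{\det[(\partial_t+\dot Y+m)(\partial_t-m)]}.
\end{align}
Changing the sign of $m$ exchanges $\Sb$ and $\Sb^\dagger$, and cyclicity of the determinant gives $d_{-m}(q)=d_m(-q)$.

For $m>0$ the operator in the denominator of (\ref{dm}) annihilates $e^{mt}$. The Gel'fand-Yaglom formula~\cite{GY60} then states that $d_m=\lim_{t\to\infty}e^{-mt}f(t)$, where $f=e^{mt}$ for $t<-L$ and $f$ is annihilated by the operator in the numerator. Since $1+2\mu=\gamma$, this equation reads
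\begin{align}
\ddot f+\dot Y\dot f-(m^2+\gamma m\dot Y)f=0 .
\end{align}
For $|t|<L$ its solutions are $e^{(-Kq\pm\epsilon_m)t}$, with $\epsilon_m^2=m^2+2\gamma Kqm+K^2q^2$. This is (\ref{eps}). Matching $f$ and $\dot f$ at $t=\pm L$ gives $d_m(q)=e^{-2(m+Kq)L}F_m(q)$, where
\begin{align}\label{F}
F_m(q)=\cosh(2\epsilon_mL)+(m+\gamma Kq)\frac{\sinh(2\epsilon_mL)}{\epsilon_m}.
\end{align}
From $\epsilon_m^2=(m+\gamma Kq)^2-Aq^2/2$, the term of order $q^2$ in $\ln(d_md_{-m})$ is $-Aq^2v_m$, with $v_m=L/m-(1-e^{-4mL})/4m^2$. Removing it as prescribed by (\ref{main}), we arrive at
\begin{align}\label{product}
C(q,r)={}&e^{-q^2B(r)/2}\notag\\
&\times\prod_{m\ge1}F_m(q)F_m(-q)\,e^{-4mL+Aq^2v_m}.
\end{align}
At large $m$, $F_m=e^{2\epsilon_mL}[1+\mathcal O(m^{-2})]$ uniformly in $L$, and the summand of (\ref{eta}) is $\mathcal O(m^{-3})$. The product thus converges. Each $F_m$ is even in $\epsilon_m$, so at fixed $L$ the product is an entire function of $q$ and $K$. In particular its series in $\tau$ converges, and there is no ambiguity in summing it.

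Let now $L\to\infty$ with $q>0$. Every factor (\ref{F}) with $\epsilon_m^2>0$ behaves as a nonzero constant times $e^{2\epsilon_mL}$. The other factors are the $F_m(-q)$ with $K^2q\le m\le q$. This yields (\ref{C}) and (\ref{eta}), with
\begin{align}\label{Phi}
\Phi(q,L)=\prod_{K^2q\le m\le q}F_m(-q).
\end{align}
For $q<1$ this product is empty. For $q=1$ it contains only $m=1$, with $\epsilon_1(-1)=0$, which gives (\ref{Phi1}). For $1<q<\min(2,K^{-2})$ it is
\begin{align}\label{osc}
&\Phi=\cos(2\omega L)+(1-\gamma Kq)\frac{\sin(2\omega L)}{\omega},\\
&\omega=\sqrt{(q-1)(1-K^2q)}.\notag
\end{align}
The correlation function then changes sign each time $r$ is multiplied by $e^{\pi/2\omega}$.

To obtain the cumulants, write $\epsilon_m(-q)=m\sqrt{1-2\gamma y+y^2}$ with $y=Kq/m$, and use
\begin{align}
\sqrt{1-2\gamma y+y^2}=1-\gamma y+\sum_{s\ge2}\frac{P_{s-2}(\gamma)-P_s(\gamma)}{2s-1}\,y^s .
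\end{align}
The asymptotic form (\ref{C}) is uniform for complex $q$ near $0$, so we may expand it in $q$. The odd powers and the term in $q^2$ cancel in (\ref{eta}), and the sum over $m$ gives $\zeta(2s-1)$ at order $q^{2s}$. Identifying $-\tilde\eta(q)$ with $\sum_{s\ge2}\mathcal A_{2s}(iq)^{2s}/(2s)!$ gives (\ref{cum}).

Let us compare these results with calculations made in the bosonic model, none of which was used to fix a coefficient above.

(i) Equation (\ref{A}) reproduces the two-loop amplitude of Refs.~\cite{Perret12,RLW12}. It gives $\tau^4/2$ for the three-loop term and zero for all later ones.

(ii) For small $\tau$ and $|q|<1$, $\epsilon_m(q)\simeq m+\gamma Kq-\tau^2q^2/[2(m+q)]$. Then (\ref{eta}) becomes
\begin{align}
\tilde\eta(q)\simeq\tau^2q^2\sum_{m\ge1}\Big[\frac1{m+q}+\frac1{m-q}-\frac2m\Big],
\end{align}
which is (\ref{etaLRW}). The pole at $q=1$ comes from expanding a square root near its branch point. The full exponent is finite there, with $\tilde\eta(1)=2\tau+\mathcal O(\tau^2)$.

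(iii) At $q=1$, the logarithm of (\ref{Phi1}) contains the term $-2\tau^2L^2$. Added to the term $-\tau^2L^2$ from the Gaussian factor, it gives $-\frac12(6\tau^2)L^2$, as found in Ref.~\cite{LRW13}. That result is thus the correct order $\tau^2$ of $\ln C$, but it applies only for $\tau L\ll1$. At fixed $\tau$ and $r\to\infty$ the amplitude is $A$, and there is no jump.

(iv) The logarithm and the oscillations can be checked by a one-loop RG calculation for $q-1=\mathcal O(\tau)$. Fusion with $e^{i(\theta_\alpha-\theta_{\alpha'})}$ mixes $O_0=e^{iq\theta_1}$ and $O_1=\sum_{\alpha\ne1}e^{i(q-1)\theta_1+i\theta_\alpha}$. Per unit $\ell$, $O_0$ generates $g_RO_1$, and $O_1$ generates $g_R[(n-1)O_0+(n-2)O_1]$. The bare dimension of $O_1$ is lower than that of $O_0$ by $2(q-1)$. At $n=0$ and $g_R=\tau$, omitting the part common to both operators,
\begin{align}
\frac{\dif}{\dif\ell}\begin{pmatrix}O_0\\O_1\end{pmatrix}=\begin{pmatrix}0&\tau\\-\tau&2(q-1-\tau)\end{pmatrix}\begin{pmatrix}O_0\\O_1\end{pmatrix}.
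\end{align}
The eigenvalues are $q-1-\tau\pm\sqrt{(q-1)(q-1-2\tau)}$. They are complex for $1<q<1+2\tau$, and their imaginary part agrees with $\omega$ in (\ref{osc}). At $q=1$ the matrix is a Jordan block, a known origin of logarithms in the replica limit~\cite{Cardy99}. Since $O_0$ and $O_1$ have squared norms $1$ and $n-1=-1$, it produces the factor $e^{-2\tau L}[(1+\tau L)^2-(\tau L)^2]=e^{-2\tau L}(1+2\tau L)$. This agrees with (\ref{Phi1}) and with the value of $\tilde\eta(1)$.

(v) For $K\to1$ at fixed $q$, Eq.~(\ref{eta}) tends to $-4\sum_{1\le m<q}(q-m)$. This matches the screening exponents of Toner and DiVincenzo~\cite{TD90} in the high-temperature phase, evaluated at $T_c$.

Our solution differs from that of Ref.~\cite{GLL00}, which gives a Gaussian field and another amplitude. There the left and right currents $G^\pm$ are written in terms of derivatives of the same nonchiral fields. This introduces a contact correlation between them, which spoils the invariance of $\mathcal D[Y]$ under a constant shift of $Y$. No such term arises with the cutoff (\ref{I}), and the fermionic and bosonic calculations then agree.

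The fourth cumulant, already considered in the simulations of Ref.~\cite{CMR97}, offers a direct test. At $\tau=1/3$, close to the temperature shown in detail in Ref.~\cite{Perret12}, Eq.~(\ref{A4}) gives $\mathcal A_4\simeq-2.41$, whereas the lowest order gives $-6.41$. If the fixed line remains stable down to $T=0$, then $A=1/2$ and $\mathcal A_4=-\frac{15}4\zeta(3)$ in the ground state. The numerical estimates of $A$ at $T=0$ collected in Refs.~\cite{LS07,Perret12} lie between $0.39$ and $0.57$. We have not shown this stability, which could be lost through higher harmonics of the disorder~\cite{LS07}.

In conclusion, the averaged generating functional of the Cardy-Ostlund glass is given, to all orders in $\tau$, by the single determinant (\ref{main}). It yields the super-rough amplitude, all higher cumulants and the exponential correlation function at any $q$. Higher moments of the thermal average $\langle\theta\rangle$ involve more than one ratio of partition functions, and remain to be computed.

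\end{document}
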